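# The Minimum Penetration Rate of ACC-Equipped Vehicles for Convective Stability of Traffic Waves of Arbitrary Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many vehicles with Adaptive Cruise Control (ACC) are needed to keep traffic waves from growing as they travel upstream. Manual vehicles obey a nonlinear Aw-Rascle-Zhang-type (ARZ-type) Partial Differential Equation (PDE) model, with any concave fundamental diagram, and may be convectively unstable. ACC-equipped vehicles are placed individually among them. We prove that a vehicle with time-gap $h$ can prevent $m$ followers from amplifying disturbances if and only if $h\ge m\bar\beta$, where $\bar\beta$ is an explicit measure of the drivers' instability. The minimum penetration rate is therefore $\bar\beta/(\bar\beta+h)$. Necessity holds for every causal law that uses no information from beyond the preceding vehicle. Sufficiency is established with an explicit nonlinear predictor feedback, for waves of any amplitude and in all $\mathscr L_p$ norms, with bounds on speeds, accelerations, and spacings. For general linearized driver models and any ordering of the vehicles, the same formula holds with $\bar\beta$ replaced by a Bode integral.

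## I. Introduction

Stop-and-go waves form because drivers amplify the speed fluctuations of the vehicle ahead. Experiments show that a few automated vehicles can damp these waves [1], and ACC is a means of doing so that is already on the road. However, the number of ACC-equipped vehicles is limited, and so is the time-gap that their drivers accept. Our aim is to find exactly how many such vehicles are required for a given time-gap, and to design a feedback law that needs no more.

PDE-based designs commonly use ARZ-type models [2], [3], actuated at the boundary of a freeway stretch [4]. Bekiaris-Liberis and Delis [5] introduced in-domain actuation through the ACC time-gap. They proved exponential and convective stability of the linearized closed loop and posed the nonlinear problem. Input delay is compensated in [6]. In these two works the ACC-equipped vehicles are averaged into the continuum, and no critical penetration rate arises.

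Critical rates have been studied for linearized car-following models. One automated vehicle makes a ring of fixed size stabilizable [7], but this does not bound the amplification as the number of vehicles grows. For two *given* driver laws, the critical rate on large rings is computed in [8]. The gains of a low-order automated law are optimized in [9]–[12]. Nonlinear cruise controllers with string stability guarantees exist for fully automated platoons [13], [14]. To our knowledge, neither the optimum over all control laws nor a sharp rate for waves of finite amplitude has been found.

In this work, we obtain both for an ARZ-type model that retains the pressure term of [5] and allows unstable drivers. The minimum penetration rate is

$$\alpha^*=\frac{\bar\beta}{\bar\beta+h},\qquad \bar\beta=\max_s\left(\frac1c-\frac1{V'(s)}\right)^+ ,$$

where $V$ is the speed-spacing relation, $c$ is the rate at which signals pass from vehicle to vehicle, and the maximum is over the operating range. The main difficulty is that a large wave visits both unstable and stable states. In the former the platoon is contractive only from tail to head, and in the latter only from head to tail. We show that the unstable vehicles always form the front part of the platoon. Our feedback imposes the leader's signal at the moving interface between the two parts, from which the dynamics contract in both directions. We also derive the threshold for general linearized drivers.

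Several ingredients are classical. The lower bound extends the reasoning behind Whitham's subcharacteristic condition [15]. The design draws on predictor feedback [16], on solving hyperbolic systems sideways [17], and on letting an automated vehicle act for its followers [18]. Convex entropies for relaxation systems go back to [19], and Bode integrals are used to prove string instability in [20], [21].

Section II presents the model, and Section III the lower bound and the control law. The main theorems are stated in Section IV and illustrated in Section V. Section VI concludes, and the proofs are in the appendices.

*Notation:* We write $x^\pm=\max\{\pm x,0\}$ and $\ln^+x=(\ln x)^+$. The norm of a signal in $\mathscr L_p(0,\infty)$ is $\|\cdot\|_p$, and the Laplace variable is $\lambda$.

## II. ARZ-Type Model with Individual ACC-Equipped Vehicles

### A. Description of the model

A *platoon* consists of one ACC-equipped vehicle followed, on a single lane, by manual vehicles labeled by $y\in[0,m]$. Their spacing $s$ and speed $v$ satisfy

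$$s_t+v_y=0,\qquad v_t+c\,v_y=\frac{V(s)-v}{\tau}, \tag{1}$$

$$v(0,t)=v_{\rm acc}(t),\qquad \dot g(t)=v_\ell(t)-v_{\rm acc}(t). \tag{2}$$

Here $c,\tau>0$ are constants, $v_\ell$ is the speed of the vehicle that leads the platoon, $g$ is the spacing between that vehicle and the ACC-equipped one, and $v_{\rm acc}$ is the control input.

A *string* consists of $K$ platoons of lengths $m_1,\dots,m_K$, each led by the last vehicle of the previous one. Its penetration rate is $\alpha=K/(K+\sum_k m_k)$.

**Assumption 1.** $V\in C^1(\mathbb R)$, and $V'$ lies between two positive constants. There is $s^*\in[-\infty,+\infty]$ such that $V'\ge c$ for $s<s^*$ and $V'\le c$ for $s>s^*$.

We set $S=V^{-1}$ and fix a speed range $[a,b]$, with $0\le a<b$. Under our control law only the values of $V$ on $[S(a),S(b)]$ matter. Every concave $C^1$ diagram with $V'>0$ on this interval has an extension that satisfies Assumption 1.

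### B. Traffic flow properties of the model

In terms of density $\rho=1/s$ and position $x$, system (1) reads

$$\rho_t+(\rho v)_x=0,\qquad v_t+\Big(v-\frac c\rho\Big)v_x=\frac{V(1/\rho)-v}{\tau}.$$

The model of [5] with a fixed time-gap is the case $V'\equiv c$. Linearizing (1) at speed $\bar v$, with $V'=V'(S(\bar v))$, gives the transfer function per vehicle

$$H(\lambda)=\exp\Big(-\frac{\lambda(\tau\lambda+1)}{\tau c\lambda+V'}\Big),\qquad \ln|H(i\omega)|=\frac{\tau(V'-c)\,\omega^2}{V'^2+\tau^2c^2\omega^2}. \tag{3}$$

Thus disturbances grow exponentially along the platoon exactly when $V'>c$, that is, when the subcharacteristic condition fails. We measure this failure by

$$\beta(v)=\Big(\frac1c-S'(v)\Big)^+,\qquad \bar\beta=\max_{v\in[a,b]}\beta(v). \tag{4}$$

Disturbances are measured through the *target speed* $w=v+\tau v_t$ of each vehicle. For a manual driver, $w=V(s)+\tau c\,s_t$ is the speed toward which the driver relaxes. We have $\|v-\bar v\|_p\le\|w-\bar v\|_p$ and $\|w-\bar v\|_2^2=\|v-\bar v\|_2^2+\tau^2\|v_t\|_2^2$ for motions that start at $\bar v$. Hence $w$ accounts for both speed and acceleration.

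### C. Equilibria and convective stability

Each ACC-equipped vehicle has a *spacing policy* $S_{\rm acc}\in C^1[a,b]$, which gives its spacing in steady motion. The constant time-gap policy is $S_{\rm acc}(v)=L+hv$, where $L$ is the vehicle length. For $t\le0$ the traffic is at an equilibrium

$$v=\bar v\in[a,b],\qquad s=S(\bar v),\qquad g=S_{\rm acc}(\bar v).$$

A leader motion is *admissible* if $v_\ell\in C^1(\mathbb R)$, $v_\ell=\bar v$ for $t\le0$, and $w_\ell=v_\ell+\tau\dot v_\ell$ takes values in $[a,b]$. No smallness is imposed.

A *causal law* is any deterministic rule that preserves the initial equilibrium and produces a $C^1$ speed whose values up to time $t$ depend only on the predecessor's speed up to time $t$. It may be nonlinear, time-varying, and of infinite dimension. It may also use measurements of the followers, since these are determined by the vehicle's own past motion.

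A string *settles* if, whenever $w_\ell(t)\to v_\infty$, all speeds and spacings converge uniformly to their equilibrium values at $v_\infty$.

**Definition 1.** A string is *$\mathscr L_p$ convectively stable* if it settles and, for every $\bar v\in[a,b]$ and every admissible leader motion, each of its vehicles satisfies

$$\|w-\bar v\|_p\le\|w_\ell-\bar v\|_p. \tag{5}$$

## III. Control Design

### A. Characteristic form of the system

Define

$$\hat s(y,t)=s\Big(y,t+\frac yc\Big),\qquad \hat v(y,t)=v\Big(y,t+\frac yc\Big),\qquad u=\hat s-\frac{\hat v}{c}.$$

Then (1) is equivalent to

$$\hat v_y=\frac{V(u+\hat v/c)-\hat v}{\tau c},\qquad u_t=-\hat v_y,\qquad \hat v(0,t)=v_{\rm acc}(t). \tag{6}$$

For $u\in C[0,m]$, let $\Lambda[u,\nu]\in C[0,m]$ solve the first equation with $\hat v(0)=\nu$. Since $V'$ is bounded and continuous, $\Lambda$ is $C^1$ and globally Lipschitz, and $\partial_\nu\Lambda>0$.

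Hence (6) is an ODE for $u$ in $C[0,m]$, with a unique global solution for each $v_{\rm acc}$ and with $u(\cdot,0)=S(\bar v)-\bar v/c$. In particular, *the motion of vehicle $y$ up to time $t+y/c$ is determined by $v_{\rm acc}$ up to time $t$.* The ACC-equipped vehicle can therefore compute the predictor state $\hat s(\cdot,t)$ from its own speed, without communication.

### B. Control law

The delay $y/c$ limits every controller, as the following result shows. Its proof is in Appendix A.

**Proposition 1.** *Consider a string with $m_k\ge0$, spacing policies $S_1,\dots,S_K$, and arbitrary causal laws. Suppose that it settles and that, for one $p\in[1,\infty]$, its last vehicle satisfies (5) for all admissible leader motions. Then*

$$\sum_{k=1}^K S_k'(v)\ \ge\ \Big(\frac1c-S'(v)\Big)\sum_{k=1}^K m_k\qquad\text{for all } v\in[a,b]. \tag{7}$$

Accordingly, we design the controller of a platoon under the condition

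$$S_{\rm acc}'(v)\ge m\beta(v)\qquad\text{for all } v\in[a,b]. \tag{8}$$

Let

$$U(s)=s-\frac{V(s)}c,\qquad N(s)=\int_0^s U'(\xi)^-\,d\xi,\qquad R(v)=S_{\rm acc}(v)-mN(S(v)).$$

Since $\frac{d}{dv}N(S(v))=\beta(v)$, condition (8) states that $R'\ge0$. We extend $R$ to a $C^1$ function on $\mathbb R$ that is affine on either side of $[a,b]$. The control law is

$$v_{\rm acc}=v_\ell+\frac{g-g_{\rm d}}{\tau},\qquad g_{\rm d}(t)=R(z(t))+\int_0^m N(\hat s(y,t))\,dy, \tag{9}$$

where $z$ is the output of the scalar filter

$$\tau z+R(z)=d+\tau v_\ell,\qquad \dot d=v_\ell-z,\qquad d(0)=R(\bar v). \tag{10}$$

Law (9) steers the spacing toward the set-point $g_{\rm d}$, which equals $S_{\rm acc}(v)$ in steady motion. The integral holds a reserve of spacing for each follower, and this reserve varies only while that follower is in the unstable regime. The remainder $R$ of the policy is used for damping. Since $\hat s(\cdot,t)$ depends on $v_{\rm acc}(t)$, relation (9) is a scalar equation for $v_{\rm acc}(t)$. It is strictly monotone and uniquely solvable (see Appendix B).

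## IV. Stability and Convective Stability Analyses

### A. The nonlinear closed-loop platoon

The proof of the next theorem is in Appendix B.

**Theorem 1.** *Let Assumption 1 and (8) hold. For every admissible leader motion, the closed-loop system (1), (2), (9), (10) has a unique global classical solution, with the following properties.*

*(i) For every convex $\eta:\mathbb R\to[0,\infty)$ with $\eta(\bar v)=0$, every $y\in[0,m]$, and every $T\ge0$,*

$$\int_0^{T+y/c}\eta(w(y,t))\,dt\le\int_0^T\eta(w_\ell(t))\,dt. \tag{11}$$

*(ii) If $w_\ell$ takes values in $[a',b']\subset[a,b]$, then everywhere*

$$v,w\in[a',b'],\qquad |v_t|\le\frac{b'-a'}\tau,\qquad s\in[S(a'),S(b')],\qquad g\in[S_{\rm acc}(a'),S_{\rm acc}(b')].$$

*(iii) If $w_\ell(t)\to v_\infty$, then $v,w\to v_\infty$ and $s\to S(v_\infty)$ uniformly in $y$, and $g\to S_{\rm acc}(v_\infty)$.*

*In particular, the platoon is $\mathscr L_p$ convectively stable for all $p\in[1,\infty]$.*

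By (ii), no vehicle drives more slowly than the lowest target speed of the leader. If $S(a)\ge L$ and $S_{\rm acc}(a)\ge L$, no collision occurs, even when $a=0$ and traffic comes to a stop.

### B. The minimum penetration rate

Our main result is the following theorem, proved in Appendix C.

**Theorem 2.** *Let Assumption 1 hold, and let $p\in[1,\infty]$.*

*(i) A causal law that makes a platoon $\mathscr L_p$ convectively stable exists if and only if (8) holds.*

*(ii) Let all ACC-equipped vehicles have time-gap $h>0$, and set*

$$\alpha^*=\frac{\bar\beta}{\bar\beta+h}. \tag{12}$$

*If $\alpha<\alpha^*$, no placement of these vehicles and no causal laws make the string $\mathscr L_p$ convectively stable. If $\alpha\ge\alpha^*$, equal placement and law (9), (10) make it so, for every $K$.*

*(iii) For any placement with time-gaps $h_k\ge\bar\beta m_k$, law (9), (10) makes the string $\mathscr L_p$ convectively stable. If $h_k\ge\bar\beta m_k+\sigma$ for some $\sigma>0$ and all $k$, then every vehicle of platoon $k$ satisfies*

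$$\|w-\bar v\|_\infty\le\frac{1+\tau/\sigma}{k^{1/4}}\left(\|w_\ell-\bar v\|_\infty+\Big(\frac2{\tau\sigma}\Big)^{1/4}\|w_\ell-\bar v\|_2\right). \tag{13}$$

For an irregular placement, a traffic authority can assign the time-gaps $h_k=\bar\beta m_k$. Their mean is $\bar\beta(1-\alpha)/\alpha$, which is the smallest value that Proposition 1 permits.

*Remark 1.* Suppose that a law may use the predecessor's motion only up to time $t-\theta$. Then the exact condition is $S_{\rm acc}'\ge\theta+m\beta$, and $h$ is replaced by $h-\theta$ in (12). For necessity, add $\theta$ per ACC-equipped vehicle to the delay $\Theta$ in Appendix A. For sufficiency, apply Theorem 1 to the leader's trajectory delayed by $\theta$, with policy $S_{\rm acc}(v)-\theta v$. The true spacing exceeds the spacing to the delayed leader by $\int_{t-\theta}^tv_\ell$, so its bounds are unchanged.

### C. General linearized drivers and arbitrary ordering

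Now let each manual vehicle have a real transfer function $H$ from its predecessor's speed to its own. Assume that $H$ is bounded and analytic for $\operatorname{Re}\lambda>0$, continuous up to the imaginary axis, and satisfies $H(0)=1$. Assume also that $(1+\omega^{-2})\ln^+|H(i\omega)|$ extends continuously to $[0,\infty]$. This covers (3) and the usual car-following models, with or without reaction delay. Define

$$B=\frac2\pi\int_0^\infty\frac{\ln^+|H(i\omega)|}{\omega^2}\,d\omega. \tag{14}$$

For (3), direct integration gives $B=\beta(\bar v)$.

Let $\mathcal G_h$ be the set of real transfer functions $G$ that are analytic for $\operatorname{Re}\lambda>0$ and near $0$, with $|G|\le1$ for $\operatorname{Re}\lambda>0$, $G(0)=1$, and $-G'(0)\le h$. The spacing responds to the predecessor's speed through $(1-G)/\lambda$. Thus $\mathcal G_h$ consists of the string stable linear ACC laws with time-gap at most $h$.

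Consider an infinite sequence of vehicles in which the fraction of ACC-equipped vehicles tends to $\alpha\in(0,1)$. Independent random placement has this property almost surely. Let $\Gamma_n$ be the $\mathscr L_2$ gain from the leader's speed to the speed of vehicle $n$. The following is proved in Appendix D.

**Theorem 3.** *Let $B,h>0$.*

*(i) If $\alpha<B/(B+h)$, then $\liminf_n n^{-1}\ln\Gamma_n>0$ for every choice of laws in $\mathcal G_h$, identical or not.*

*(ii) If $\alpha>B/(B+h)$, there is a strictly proper rational $G\in\mathcal G_h$, independent of the ordering, such that $\Gamma_n\le1$ for all large $n$ when every ACC-equipped vehicle uses $G$.*

## V. Numerical Examples

### A. Nonlinear model

Consider the concave diagram $V(s)=v_{\rm f}\big(1-e^{-(s-L)/(h_{\rm m}v_{\rm f})}\big)$ on $[a,b]=[0,b]$, with $b<v_{\rm f}$. Take $h_{\rm m}=1$ s, as in [5], and the illustrative value $1/c=1.2$ s. Then $S'(v)=h_{\rm m}v_{\rm f}/(v_{\rm f}-v)$, so the drivers are unstable for $v<v_{\rm f}/6$ and $\bar\beta=0.2$ s.

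For the nominal time-gap $h=1.5$ s of [5], we get $\alpha^*\approx11.8\%$. For its largest time-gap, $h=2.2$ s, one vehicle handles eleven followers and $\alpha^*\approx8.3\%$.

### B. Linearized car-following model

For the benchmark $H(\lambda)=(0.9\lambda+0.3\pi)/(\lambda^2+1.5\lambda+0.3\pi)$, quadrature of (14) gives $B\approx0.067$ s. The frequency-domain bound reported in [12] for second-order laws with box-constrained gains is $15.4\%$, and the corresponding gains have time-gap $1.5$ s. With the same time-gap and no restriction on order or gains, the threshold of Theorem 3 is about $4.3\%$. With $h=2.2$ s it is about $2.9\%$.

## VI. Conclusions and Future Work

We found the exact time-gap, and hence the exact penetration rate, at which ACC-equipped vehicles can make a nonlinear ARZ-type flow convectively stable. One explicit feedback law attains this bound for waves of any amplitude.

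The nonlinear result concerns identical drivers with a known model, constant $c$, and disturbances that enter traffic initially at equilibrium. It remains open for a state-dependent $c$, for diagrams with stable regimes on both sides of the unstable one, and for random placement with a common time-gap. Reports from vehicles further downstream can bypass the delay behind Proposition 1, and it would be interesting to determine the threshold as a function of communication range.

## Appendix A: Proof of Proposition 1

Let $\Theta=\sum_km_k/c$. By causality and Section III-A, the motion of the last vehicle up to time $t+\Theta$ is determined by that of the leader up to time $t$.

Fix $\bar v\in[a,b]$, $\delta\ne0$ with $\bar v+\delta\in[a,b]$, and $T>\varepsilon>0$. Choose continuous $\psi,\psi_T:\mathbb R\to[0,1]$ such that

- $\psi=0$ for $t\le0$ and $\psi=1$ for $t\ge\varepsilon$;
- $\psi_T=\psi$ for $t\le T$ and $\psi_T=0$ for $t\ge T+\varepsilon$.

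The leader motions $w_\ell=\bar v+\delta\psi$ and $w_\ell=\bar v+\delta\psi_T$ are admissible. Denote the resulting target speeds of the last vehicle by $\bar v+\delta\phi$ and $\bar v+\delta\phi_T$. Then $\phi=0$ for $t\le\Theta$ and $\phi=\phi_T$ for $t\le T+\Theta$. Hölder's inequality and (5) give

$$\int_0^{T+\Theta}\phi\,dt\le T^{1-1/p}\|\phi_T\|_p\le T^{1-1/p}\|\psi_T\|_p\le T+\varepsilon .$$

Since $\int_0^{T+\Theta}\psi\,dt\ge T+\Theta-\varepsilon$, it follows that $\int_0^{T+\Theta}(\psi-\phi)\,dt\ge\Theta-2\varepsilon$.

Let $D(t)$ be the distance from the leader to the last vehicle for the first motion. Then $\delta(\psi-\phi)=\frac{d}{dt}(D+\tau\dot D)$. The string settles, so letting $T\to\infty$ gives

$$\frac{\mathcal D(\bar v+\delta)-\mathcal D(\bar v)}{\delta}\ge\Theta-2\varepsilon,\qquad \mathcal D=\sum_k(S_k+m_kS).$$

Letting $\delta\to0$ and $\varepsilon\to0$ yields (7). ∎

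## Appendix B: Proof of Theorem 1

We work with (6) and drop the hats. Thus $w(y,t)$ below is the target speed of vehicle $y$ at time $t+y/c$.

*Step 1: Well-posedness.* Since $R'\ge0$, relation (10) defines $z$ as a $C^1$, globally Lipschitz function of $(d,v_\ell)$. With $\nu=v_{\rm acc}$, relation (9) reads

$$\tau\nu+\int_0^mN\big(u+\Lambda[u,\nu]/c\big)\,dy=\tau v_\ell+g-R(z).$$

The derivative of the left side in $\nu$ is at least $\tau$. Hence $\nu$ is a $C^1$, globally Lipschitz function of $(u,g,d,v_\ell)$.

The closed loop is therefore an ODE for $(u,g,d)$ in $C[0,m]\times\mathbb R^2$ with a globally Lipschitz $C^1$ vector field. It has a unique global solution, which is the equilibrium for $t\le0$. Since $v_\ell\in C^1$, the functions $z$, $v$, $s$, and $v_y$ are $C^1$ in $t$. For each $y$, $u(y,\cdot)$ solves a scalar ODE that depends on $y$ through the $C^1$ function $v$. Hence $u_y$ and $u_{yt}$ exist and are continuous. This justifies the differentiations below.

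*Step 2: Equations for the target speed.* From $s=u+v/c$ and (6),

$$\tau c\,s_t=w-V(s). \tag{B.1}$$

Differentiating the first equation of (6) in $t$, we obtain

$$w_y=\frac{V(s)-v}{\tau c}+\frac{V'(s)s_t-v_t}{c}=-U'(s)\,s_t. \tag{B.2}$$

*Step 3: The unstable vehicles form the front of the platoon.* We claim that for each $t$ there is $y_*=y_*(t)\in[0,m]$ such that

$$U'(s)\le0\ \text{ for } y<y_*,\qquad U'(s)\ge0\ \text{ for } y>y_*. \tag{B.3}$$

If $s^*=\pm\infty$, this is immediate. Otherwise $s^*$ is a global minimizer of $U$. Set $q=u+\tau c\,u_y$. From (6),

$$\tau c\,s_y=q-U(s),\qquad q_t=-V'(s)s_y=\frac{V'(s)}{\tau c}\big(U(s)-q\big).$$

Initially $q=U(S(\bar v))\ge U(s^*)$. Since $V'>0$ and $U(s)\ge U(s^*)$, the second equation preserves the inequality $q\ge U(s^*)$. The first equation then gives

$$\tau c\,(s-s^*)_y\ge U(s^*)-U(s)\ge-\sup|U'|\;|s-s^*|.$$

By Gronwall's inequality, if $s>s^*$ at some $y$, then $s>s^*$ at all larger $y$. So (B.3) holds with $y_*=\inf\{y:s>s^*\}$, where $y_*=m$ if this set is empty. No regularity of $y_*$ in $t$ will be needed.

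*Step 4: The feedback imposes the target speed at $y_*$.* Differentiating (10) gives $(\tau+R'(z))\dot z=w_\ell-z$. Therefore

$$\zeta:=w_\ell-R'(z)\dot z=z+\tau\dot z=\frac{\tau w_\ell+R'(z)z}{\tau+R'(z)}. \tag{B.4}$$

Differentiating (9) and using (2), we get

$$w(0,t)=\zeta(t)-\int_0^mU'(s)^-s_t\,dy.$$

By (B.2) and (B.3), the integral equals $\int_0^{y_*}w_y\,dy$. Hence

$$w(y_*(t),t)=\zeta(t). \tag{B.5}$$

*Step 5: Proof of (i).* Suppose first that $\eta\in C^1$, so that $\eta'(\bar v)=0$. Define

$$\Phi_\pm(s)=\int_{S(\bar v)}^s\eta'(V(\xi))\,U'(\xi)^\pm\,d\xi,\qquad \Psi(z)=\int_{\bar v}^z\eta'(\xi)R'(\xi)\,d\xi.$$

These functions are nonnegative and vanish at the initial equilibrium.

By (B.1) and convexity, $\eta'(w)s_t\ge\eta'(V(s))s_t$. With (B.2) and (B.3), this gives

$$\begin{aligned}
\eta(w)_y&\le-\Phi_+(s)_t, & \Phi_-(s)_t&=0 &&\text{for } y>y_*,\\
\eta(w)_y&\ge\Phi_-(s)_t, & \Phi_+(s)_t&=0 &&\text{for } y<y_*.
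\end{aligned}$$

Fix $y$ and integrate from $y_*$ to $y$, using (B.5). On whichever side of $y_*$ the point $y$ lies, we obtain

$$\eta(w(y,t))+\frac{d}{dt}\left[\int_0^y\Phi_+(s)\,dy'+\int_y^m\Phi_-(s)\,dy'\right]\le\eta(\zeta(t)). \tag{B.6}$$

Next, (B.4) and convexity give $\eta'(\zeta)\dot z\ge\eta'(z)\dot z$. Therefore

$$\eta(w_\ell)\ge\eta(\zeta)+\eta'(\zeta)R'(z)\dot z\ge\eta(\zeta)+\Psi(z)_t. \tag{B.7}$$

Combining (B.6) with (B.7) and integrating over $[0,T]$ proves (11), since vehicle $y$ is at equilibrium until time $y/c$.

A general $\eta$ is the increasing limit of its Moreau envelopes, which are $C^1$, convex, nonnegative, and zero at $\bar v$. So (11) holds for it as well. The choice $\eta=|\cdot-\bar v|^p$ gives (5) for $p<\infty$.

*Step 6: Proof of (ii).* Taking $\eta=\operatorname{dist}(\cdot,[a',b'])^2$ in (11) shows that $w\in[a',b']$. This also gives (5) for $p=\infty$. Each of the equations

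$$v_t=\frac{w-v}\tau,\qquad V(s)_t=\frac{V'(s)}{\tau c}\big(w-V(s)\big),\qquad \dot z=\frac{w_\ell-z}{\tau+R'(z)} \tag{B.8}$$

relaxes a quantity that starts at $\bar v$ toward a signal in $[a',b']$. Hence $v,V(s),z\in[a',b']$, and the bound on $v_t$ follows.

Since $R$ and $N$ are nondecreasing, $g_{\rm d}\in[S_{\rm acc}(a'),S_{\rm acc}(b')]$. The same holds for $g$, because $\tau\dot g=g_{\rm d}-g$.

*Step 7: Proof of (iii).* By (B.8) and (B.4), $z\to v_\infty$ and $\zeta\to v_\infty$. Let $E(t)=\max_y|V(s(y,t))-v_\infty|$.

By (B.1)–(B.3), the derivative of $w$ in the direction away from $y_*$ is $-|U'(s)|(w-V(s))/(\tau c)$. Thus $w(y,t)$ is a convex combination of $\zeta(t)$ and values of $V(s(\cdot,t))$. The weight of $\zeta$ is at least $\gamma=\exp(-m\sup|U'|/(\tau c))$. Consequently,

$$|w-v_\infty|\le|\zeta-v_\infty|+(1-\gamma)E. \tag{B.9}$$

Let $\kappa_0,\kappa_1>0$ be lower and upper bounds of $V'/(\tau c)$. Evaluating the second equation of (B.8) at the points where $E$ is attained gives, for the upper Dini derivative,

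$$D^+E\le-\kappa_0\gamma E+\kappa_1|\zeta-v_\infty|.$$

Hence $E\to0$. By (B.9) and (B.8), $w,v\to v_\infty$ uniformly. Finally, $g_{\rm d}\to S_{\rm acc}(v_\infty)$, and so $g\to S_{\rm acc}(v_\infty)$. ∎

## Appendix C: Proof of Theorem 2

Sufficiency in (i) is Theorem 1. For necessity, Proposition 1 gives $S_{\rm acc}'\ge m(1/c-S')$ when applied to the platoon, and $S_{\rm acc}'\ge0$ when applied to the ACC-equipped vehicle alone. Together these are (8).

By Theorem 1, the last vehicle of a controlled platoon performs an admissible motion, and its target speed converges whenever $w_\ell$ does. Induction over the platoons proves the first claim of (iii).

For (ii), the inequality $\alpha\ge\alpha^*$ is equivalent to $Kh\ge\bar\beta\sum_km_k$. This is necessary by (7). With equal placement it reads $h\ge\bar\beta m_k$, which is sufficient by (iii).

It remains to prove (13), for which we may assume $\|w_\ell-\bar v\|_2<\infty$. Let $w_k$ be the target speed of the last vehicle of platoon $k$, with $w_0=w_\ell$. Let $z_k,\zeta_k,R_k,\Psi_k$ be the quantities of Appendix B for that platoon, with $\eta=(\cdot-\bar v)^2$. Since $R_k'\ge\sigma$, relation (B.4) gives

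$$(w_{k-1}-\bar v)^2-(\zeta_k-\bar v)^2=\Psi_k(z_k)_t+R_k'(2\tau+R_k')\dot z_k^2\ge\Psi_k(z_k)_t+2\tau\sigma\dot z_k^2.$$

Together with (B.6), this yields

$$\|w_k-\bar v\|_2^2+2\tau\sigma\|\dot z_k\|_2^2\le\|w_{k-1}-\bar v\|_2^2.$$

Also $\|z_k-\bar v\|_2\le\|\zeta_k-\bar v\|_2\le\|w_\ell-\bar v\|_2$. Set $Z_k=\|z_k-\bar v\|_\infty$. Since $Z_k^2\le2\|z_k-\bar v\|_2\|\dot z_k\|_2$, summation gives

$$\sum_kZ_k^4\le\frac{2}{\tau\sigma}\|w_\ell-\bar v\|_2^4. \tag{C.1}$$

Let $A_k$ be the supremum of $|w-\bar v|$ over platoon $k$ and all times, with $A_0=\|w_\ell-\bar v\|_\infty$. By Theorem 1(ii), $A_k$ is nonincreasing. Inequality (B.6), with $\eta$ the squared distance to an interval, gives $A_k\le\|\zeta_k-\bar v\|_\infty$. Hence, by (B.4),

$$A_k\le rA_{k-1}+Z_k,\qquad r=\frac{\tau}{\tau+\sigma}.$$

Taking $\ell^4$ norms over the first $k$ platoons, we obtain

$$(1-r)\,k^{1/4}A_k\le(1-r)\Big(\sum_{j=1}^kA_j^4\Big)^{1/4}\le A_0+\Big(\sum_jZ_j^4\Big)^{1/4}.$$

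With (C.1), this is (13). ∎

## Appendix D: Proof of Theorem 3

Let $P$ be a real transfer function, analytic for $\operatorname{Re}\lambda>0$ and near $0$, with $|P|\le1$ for $\operatorname{Re}\lambda>0$ and $P(0)=1$. The Poisson-Jensen inequality [22, Ch. II] states that

$$-\ln|P(x)|\ge\frac2\pi\int_0^\infty\frac{-x\ln|P(i\omega)|}{x^2+\omega^2}\,d\omega,\qquad x>0,$$

with equality if $1/P$ is also bounded and analytic. Dividing by $x$ and letting $x\downarrow0$ gives, by monotone convergence,

$$-P'(0)\ge\frac2\pi\int_0^\infty\frac{-\ln|P(i\omega)|}{\omega^2}\,d\omega, \tag{D.1}$$

with equality in the same case. Below, $n_{\rm a}$ and $n_{\rm m}$ count the ACC-equipped and manual vehicles among the first $n$.

*Proof of (i).* Let $P$ be the product of the first $n_{\rm a}$ ACC transfer functions. Then $-P'(0)\le n_{\rm a}h$ and $\Gamma_n\ge1$. On the imaginary axis, $|P|\le1$ and $|P||H|^{n_{\rm m}}\le\Gamma_n$ almost everywhere. By (D.1),

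$$\frac{n_{\rm a}}nh\ge\frac2\pi\int_0^\infty\Big(\frac{n_{\rm m}}n\ln^+|H(i\omega)|-\frac{\ln\Gamma_n}n\Big)^+\frac{d\omega}{\omega^2}.$$

If $n^{-1}\ln\Gamma_n\to0$ along a subsequence, Fatou's lemma gives $\alpha h\ge(1-\alpha)B$. This contradicts the hypothesis.

*Proof of (ii).* Choose $\mu$ with $(1-\alpha)/\alpha<\mu<h/B$, and set $M(\omega)=\max\{1,|H(i\omega)|\}^{2\mu}$. The function $(M-1)(1+\omega^{-2})$ is continuous on $[0,\infty]$. By the Weierstrass theorem, it can be approximated from above, within any $\varepsilon>0$, by a polynomial $\Pi$ in $1/(1+\omega^2)$. The even rational function $Q=1+\Pi\,\omega^2/(1+\omega^2)$ then satisfies

$$1\le M\le Q\le M+\frac{\varepsilon\omega^2}{1+\omega^2}.$$

By spectral factorization, $Q=|G_0(i\omega)|^{-2}$, where $G_0$ is real rational, $G_0(0)=1$, and both $G_0$ and $1/G_0$ are proper and stable. Equality in (D.1) gives

$$-G_0'(0)=\frac1\pi\int_0^\infty\frac{\ln Q}{\omega^2}\,d\omega\le\mu B+\frac\varepsilon2.$$

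For small $\varepsilon$ we therefore have $h_1=h+G_0'(0)>0$. The function $G=G_0/(1+h_1\lambda)$ belongs to $\mathcal G_h$ and satisfies $|G(i\omega)|\le\max\{1,|H(i\omega)|\}^{-\mu}$. It is realized by the stable, proper spacing-to-speed feedback $\lambda G/(1-G)$.

Hence $\Gamma_n\le1$ whenever $n_{\rm m}\le\mu n_{\rm a}$. This holds for all large $n$, because $n_{\rm m}/n_{\rm a}\to(1-\alpha)/\alpha<\mu$. ∎
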